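\documentclass{amsart}

\title[A short proof for matrices with normal defect one]{A short proof of the
characterization of matrices with normal defect one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\ud}{\operatorname{ud}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A non-normal square matrix has normal defect one if it can be made normal by
appending one row and one column. Kaliuzhnyi-Verbovetskyi, Spitkovsky and
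Woerdeman characterized such matrices and found all the appended rows and
columns that work. We give a short self-contained proof of their results. It
rests on one observation: if $A^*A-AA^*=xx^*-yy^*$ and $X,Y$ are linear
combinations of $I$ and $A$, then $X^*x=Yy$ implies $Y^*x=Xy$. This is verified
by computing the trace of a square, and each of the two criteria for normal
defect one follows from it in a few lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $A\in\mathbb{C}^{n\times n}$. A \emph{normal completion} of $A$ is a matrix
\begin{equation}\label{comp}
B=\begin{bmatrix} A & *\\ * & *\end{bmatrix}\in\mathbb{C}^{(n+p)\times(n+p)}
\end{equation}
such that $B^*B=BB^*$. The least $p\ge 0$ for which there is one is the
\emph{normal defect} $\nd(A)$, and the completions attaining it are
\emph{minimal}. If $B$ is required to be a scalar multiple of a unitary matrix,
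the least $p$ is the \emph{unitary defect} $\ud(A)$.

The study of these numbers began with Woerdeman \cite{W}. Kimsey and Woerdeman
\cite{KW} bounded $\nd(A)$ from below in terms of the inertia of the
self-commutator, for which we write
\[
H=A^*A-AA^*
\]
throughout. Matrices with normal defect one satisfy the \emph{rank condition}
$\rank(H)=2$. As $H$ is Hermitian and traceless, this condition means that
\begin{equation}\label{spec}
H=d(u_1u_1^*-u_2u_2^*)
\end{equation}
with $d>0$ and orthonormal $u_1,u_2\in\mathbb{C}^n$. Whenever it holds, we fix
such $u_1,u_2$ and put $P=I-u_1u_1^*-u_2u_2^*$.

The main theorem of Kaliuzhnyi-Verbovetskyi, Spitkovsky and Woerdeman
\cite{KSW} says that, for non-normal $A$, these four conditions are equivalent:
{\itshape
\begin{itemize}
\item[(i)] $\nd(A)=1$.
\item[(ii)] $A=CDC^*+\mu I$, where $C\in\mathbb{C}^{n\times n}$ is a
contraction with $\ud(C)=1$, $D$ is diagonal, and $\mu\in\mathbb{C}$.
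\item[(iii)] $\rank(H)=2$, and some $x_1,x_2\in\mathbb{C}$ with
$|x_1|^2-|x_2|^2=d$ satisfy
\[
PA^*(x_1u_1+x_2u_2)=PA(\overline{x}_2u_1+\overline{x}_1u_2).
\]
\item[(iv)] $H=xx^*-yy^*$ for some linearly independent $x,y\in\mathbb{C}^n$
such that $x$, $y$, $A^*x$, $Ay$ are linearly dependent.
\end{itemize}
}
\noindent
They also showed that the solutions in (iii) give all minimal normal
completions by an explicit formula. We reprove all of this in Theorems
\ref{thm:repr}, \ref{thm:all} and \ref{thm:dep}.

Condition (ii) is a quick consequence of the spectral theorem. The substance of
the result is that (iii) and (iv) are sufficient. In \cite{KSW} this is shown by
passing to an eigenbasis of $H$, deriving five identities among the blocks of
$A$, solving the normality equations in coordinates, and transforming back.
Condition (iv) is then reduced to (iii) by means of those identities and an
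adjustment of phases. We replace that analysis with the following symmetry
(Lemma \ref{lem:swap}):

\smallskip
\emph{If $H=xx^*-yy^*$ and $X,Y\in\spn\{I,A\}$, then $X^*x=Yy$ implies
$Y^*x=Xy$.}
\smallskip

\noindent
Each of (iii) and (iv) supplies a relation $X^*x=Yy$, while normality of a
completion asks for such a relation with $X=Y$. Adding or subtracting the given
relation and its mirror image closes the gap. The two criteria are thus proved
independently of each other. Coordinates are needed only to put (iii) and the
formula for the completions in the form given in \cite{KSW}.

The symmetry itself is a special case of a theorem of Woronowicz \cite{Woron},
which is quoted for a different purpose in \cite[Remark 2.21]{KSW}: if
$H=xx^*-yy^*$, then some antiunitary involution $\iota$ satisfies $\iota x=y$
and $\iota A\iota=A^*$. To our recollection, Woronowicz also uses $\iota$ to
symmetrize a linear relation among four vectors in $\mathbb{C}^3$, so that idea
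should be credited to him. We do not use his theorem. Our contribution is to
isolate the small part of it that is needed, to prove that part directly, and
to derive both criteria from it. The trace identity in our proof is equivalent
to one of those used in \cite[Lemma 2.7]{KSW}; the saving comes from applying it
to every translate $A-zI$, and to $x,y$ in place of $u_1,u_2$. The
characterization also appears in the monograph \cite[Section 5.9]{BW}, as cited
in \cite{WW}. We have not seen the proof given there, so our comparison is with
\cite{KSW}.

Section \ref{sec:compl} contains the proofs, which use nothing beyond the
spectral theorem and the singular value decomposition. In Section \ref{sec:re}
we deduce that a real matrix with normal defect one has a real minimal normal
completion.

\section{The complex case}\label{sec:compl}

\subsection{Representation of matrices with normal defect one}

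The argument in this subsection is essentially that of \cite{KSW}, and is
included to make the proof complete.

\begin{thm}[{\cite[Theorem 2.1]{KSW}}]\label{thm:repr}
For a non-normal $A\in\mathbb{C}^{n\times n}$, each of the following conditions
implies the other two.
\begin{itemize}
\item[(a)] $\nd(A)=1$.
\item[(b)] $V^*AV=MNM+\mu I$, where $V$ is unitary, $N$ is normal,
$\mu\in\mathbb{C}$, and $M=\diag(1,\ldots,1,t)$ with $0\le t<1$.
\item[(c)] $A=CDC^*+\mu I$, where $C\in\mathbb{C}^{n\times n}$ is a contraction
with $\ud(C)=1$, $D$ is diagonal, and $\mu\in\mathbb{C}$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Longrightarrow$(b) Write a minimal normal completion as
$U(D\oplus 0)U^*+\mu I$, with $U$ unitary and $D$ diagonal. Then
$A=CDC^*+\mu I$, where $C$ is the leading $n\times n$ block of $U$. Since
$I-CC^*$ is positive semidefinite of rank at most one, $C$ has a singular value
decomposition $VMW^*$ with $M=\diag(1,\ldots,1,t)$ and $0\le t\le1$. Take
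$N=W^*DW$. The value $t=1$ would make $A$ normal.

(b)$\Longrightarrow$(c) Write $N=W^*DW$ with $W$ unitary and $D$ diagonal, and
take $C=VMW^*$. The matrix $M$ is not a multiple of a unitary, but it has the
unitary completion
$I_{n-1}\oplus\left[\begin{smallmatrix}t&s\\ s&-t\end{smallmatrix}\right]$,
where $s=\sqrt{1-t^2}$. Hence $\ud(C)=\ud(M)=1$.

(c)$\Longrightarrow$(a) Complete $C$ to a multiple $U$ of a unitary matrix of
size $n+1$. Then $U(D\oplus0)U^*+\mu I$ is a normal completion of $A$.
\end{proof}

\subsection{Criteria for normal defect one and description of all minimal
normal completions}

We first state the two criteria. The unit circle is denoted by $\mathbb{T}$,
and under the rank condition we write $a_{jk}=u_j^*Au_k$ for $j,k=1,2$.

\begin{thm}[{\cite[Theorem 2.3]{KSW}}]\label{thm:all}
A matrix $A\in\mathbb{C}^{n\times n}$ has normal defect one exactly when
$\rank(H)=2$ and there are $x_1,x_2\in\mathbb{C}$ with
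\begin{gather}
PA^*(x_1u_1+x_2u_2)=PA(\overline{x}_2u_1+\overline{x}_1u_2),\label{eq}\\
|x_1|^2-|x_2|^2=d.\label{cond}
\end{gather}
Its minimal normal completions are then precisely the matrices
\begin{equation}\label{ncompl}
\begin{bmatrix} A & \mu(x_1u_1+x_2u_2)\\
\overline{\mu}(x_2u_1^*+x_1u_2^*) & z\end{bmatrix},
\end{equation}
where $(x_1,x_2)$ solves \eqref{eq}--\eqref{cond}, $\mu\in\mathbb{T}$, and
\begin{equation}\label{z}
z=a_{11}-\frac1d\Bigl(x_2(a_{12}\overline{x}_1-\overline{a}_{21}x_2)
+x_1(\overline{a}_{12}x_1-a_{21}\overline{x}_2)\Bigr).
\end{equation}
\end{thm}

\begin{thm}[{\cite[Theorem 2.4]{KSW}}]\label{thm:dep}
A matrix $A\in\mathbb{C}^{n\times n}$ has normal defect one exactly when
$H=xx^*-yy^*$ for some linearly independent $x,y\in\mathbb{C}^n$ such that
$x,y,A^*x,Ay$ are linearly dependent. For every such pair $x,y$, the matrix
\[
\begin{bmatrix} A&\nu x\\ y^*&z\end{bmatrix}
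\]
is normal for suitable $\nu\in\mathbb{T}$ and $z\in\mathbb{C}$.
\end{thm}

The proofs use three lemmas. The first spells out what normality of a
completion means; it is well known (see \cite{SKL} and \cite[Lemma 2.5]{KSW}).

\begin{lem}\label{lem:block}
The matrix
$B=\left[\begin{smallmatrix} A&x\\ y^*&z\end{smallmatrix}\right]
\in\mathbb{C}^{(n+1)\times(n+1)}$ is normal if and only if
\begin{gather}
H=xx^*-yy^*,\label{id1}\\
(A-zI)^*x=(A-zI)y.\label{id2}
\end{gather}
Equation \eqref{id1} alone implies $\norm{x}=\norm{y}$. Under \eqref{id1}, $A$
is non-normal if and only if $x,y$ are linearly independent, and then
$\range(H)=\spn\{x,y\}$.
\end{lem}

\begin{proof}
Comparing the blocks of $B^*B$ and $BB^*$ gives \eqref{id1}, \eqref{id2} and
$\norm{x}=\norm{y}$. The last of these is the trace of \eqref{id1}. Linearly
dependent vectors of equal norm have $xx^*=yy^*$. For linearly independent
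ones, $h\mapsto(x^*h,y^*h)$ maps onto $\mathbb{C}^2$, so $xx^*-yy^*$ has range
$\spn\{x,y\}$.
\end{proof}

The second lemma is the key step.

\begin{lem}\label{lem:swap}
Assume \eqref{id1}, and let $X,Y\in\spn\{I,A\}$. If $X^*x=Yy$, then $Y^*x=Xy$.
\end{lem}

\begin{proof}
We claim that $\norm{X^*x}=\norm{Xy}$ for all $X\in\spn\{I,A\}$. This is known
for $X=I$, so by homogeneity we may take $X=A-zI$. Then $X^*X-XX^*=H$, that is,
\[
XX^*+xx^*=X^*X+yy^*.
\]
Square both sides and take traces:
\[
\trace(XX^*XX^*)+2\norm{X^*x}^2+\norm{x}^4
=\trace(X^*XX^*X)+2\norm{Xy}^2+\norm{y}^4.
\]
The first terms agree, and so do the last, which proves the claim. Consequently,
\[
\norm{X^*x-Yy}^2=\norm{Xy}^2+\norm{Yy}^2-2\Re(x^*XYy).
\]
Since $XY=YX$, the right-hand side is symmetric in $X$ and $Y$.
\end{proof}

The third lemma lists the solutions of \eqref{id1}. It is the standard
parametrization of the group $U(1,1)$ (compare \cite[Lemma 2.8]{KSW}), and is
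needed only for Theorem~\ref{thm:all}.

\begin{lem}\label{lem:pairs}
Under the rank condition, the solutions of \eqref{id1} are the pairs
\[
x=\mu(x_1u_1+x_2u_2),\qquad y=\mu(\overline{x}_2u_1+\overline{x}_1u_2),
\]
where $\mu\in\mathbb{T}$ and $x_1,x_2$ satisfy \eqref{cond}.
\end{lem}

\begin{proof}
These pairs satisfy \eqref{id1} by \eqref{spec}. Conversely, by Lemma
\ref{lem:block} any solution has the form $x=x_1u_1+x_2u_2$,
$y=y_1u_1+y_2u_2$, and \eqref{id1} reads
\[
|y_1|^2=|x_1|^2-d,\qquad |y_2|^2=|x_2|^2+d,\qquad
x_1\overline{x}_2=y_1\overline{y}_2.
\]
Thus $|x_1|^2|x_2|^2=(|x_1|^2-d)(|x_2|^2+d)$, which is \eqref{cond}, and so
$|y_2|=|x_1|>0$. After dividing $x$ and $y$ by a square root $\mu$ of
$y_2/\overline{x}_1$, we have $y_2=\overline{x}_1$. The third equation now gives
$y_1=\overline{x}_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
The rank condition is necessary by Lemma \ref{lem:block}, so assume it. Given
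$x_1,x_2$ satisfying \eqref{cond}, put
\[
x=x_1u_1+x_2u_2,\qquad y=\overline{x}_2u_1+\overline{x}_1u_2.
\]
By Lemmas \ref{lem:block} and \ref{lem:pairs}, the normal completions of size
$n+1$ are the matrices \eqref{ncompl} for which \eqref{cond} and \eqref{id2}
hold. We must show that \eqref{id2} has a solution $z$ if and only if
\eqref{eq} holds, and that the solution is \eqref{z}.

The kernel of $P$ is $\spn\{x,y\}$. Hence \eqref{eq} says that
\[
(A-zI)^*x=(A-wI)y\qquad\text{for some }z,w\in\mathbb{C}.
\]
In particular, \eqref{id2} implies \eqref{eq}. Conversely, the displayed
relation gives $(A-wI)^*x=(A-zI)y$ by Lemma \ref{lem:swap}. Subtracting, we get
$(\overline{w}-\overline{z})x=(z-w)y$. As $x,y$ are linearly independent,
$w=z$, and \eqref{id2} holds.

To find $z$, multiply \eqref{id2} by the row $\ell=x_1u_2^*-x_2u_1^*$, for which
$\ell x=0$ and $\ell y=d$. We have $a_{22}=a_{11}$, because
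$d(a_{11}-a_{22})=\trace(AH)=0$. Therefore
\[
dz=\ell Ay-\ell A^*x
=(da_{11}+a_{21}x_1\overline{x}_2-a_{12}\overline{x}_1x_2)
-(\overline{a}_{12}x_1^2-\overline{a}_{21}x_2^2),
\]
which is \eqref{z}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dep}]
Necessity is contained in Lemma \ref{lem:block}. For the converse, let $x,y$ be
as in the statement. Then $A$ is not normal, so $I$ and $A$ are linearly
independent. A nontrivial linear relation among $x,y,A^*x,Ay$ can therefore be
written as $X^*x=Yy$, with $X,Y\in\spn\{I,A\}$ not both zero. Lemma
\ref{lem:swap} gives $Y^*x=Xy$. Adding and subtracting, we see that
\[
Z^*x=Zy\qquad\text{for both}\quad Z=X+Y\quad\text{and}\quad Z=i(X-Y).
\]
One of these two matrices $Z$ is nonzero. It is not a multiple of $I$, since
$x,y$ are linearly independent. So $Z=\alpha(A-zI)$ with $\alpha\ne0$. For
$\nu=\overline{\alpha}/\alpha$, the pair $\nu x,y$ then satisfies \eqref{id1}
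and \eqref{id2}, and Lemma \ref{lem:block} finishes the proof.
\end{proof}

The equivalence of (i)--(iv) in Section \ref{sec:intro} is now established. Two
other known statements follow at once.

\begin{cor}[{cf.\ \cite[Corollary 2.11]{KSW}}]
For $n\le3$, the rank condition is equivalent to $\nd(A)=1$.
\end{cor}

\begin{proof}
Necessity is known. For sufficiency, apply Theorem \ref{thm:dep} with
$x=\sqrt{d}\,u_1$ and $y=\sqrt{d}\,u_2$, noting that $\mathbb{C}^n$ does not
contain four linearly independent vectors.
\end{proof}

\begin{rem}
Lemma \ref{lem:pairs} uses only \eqref{spec} and the linear independence of
$u_1,u_2$. Thus, if $x,y$ is one linearly independent solution of \eqref{id1},
then up to nonzero scalar factors all solutions are $x+ty$, $y+\overline{t}x$
with $|t|<1$. By Theorem \ref{thm:dep}, $\nd(A)=1$ if and only if
\[
x,\quad y,\quad A^*(x+ty),\quad A(y+\overline{t}x)
\]
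are linearly dependent for some such $t$. Up to notation, this is the test
quoted in \cite{WW} from \cite[Theorem 5.9.4]{BW}.
\end{rem}

\section{The real case}\label{sec:re}

For real matrices, \cite{KSW} repeats the analysis over $\mathbb{R}$ and then
splits \eqref{eq} into real and imaginary parts. The splitting alone is enough
to obtain the following result from Theorem \ref{thm:all}.

\begin{cor}[{\cite[Corollary 3.4]{KSW}}]
Every $A\in\mathbb{R}^{n\times n}$ with $\nd(A)=1$ has a real normal completion
of size $n+1$.
\end{cor}

\begin{proof}
Choose $u_1,u_2$ real, so that $P$ and the $a_{jk}$ are real. Let
$x_j=s_j+it_j$, with $s_j,t_j\in\mathbb{R}$, solve \eqref{eq}--\eqref{cond}. The
real and imaginary parts of \eqref{eq} say that $(s_1,s_2)$ and $(it_1,it_2)$
each solve \eqref{eq}. Since $(s_1^2-s_2^2)+(t_1^2-t_2^2)=d>0$, a positive
multiple of one of these pairs also satisfies \eqref{cond}. Use it in
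\eqref{ncompl}, with $\mu=1$ for the first pair and $\mu=i$ for the second. The
off-diagonal blocks are then real, and so is $z$ by \eqref{z}.
\end{proof}

\end{document}
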